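\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\lamhat}{\widehat{\lambda}}
\newcommand{\fexact}{F_{\mathrm{exact},K}}
\newcommand{\ft}{\tilde f}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\fl}{fl}

\begin{document}
\begin{frontmatter}

\title{Periodic Records Remain Informative: Collapse-Free Lyapunov Estimation from Finite-Precision Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Velichko and Pham observed that forecast-error Lyapunov estimates fall to zero on long finite-precision records of the logistic and H\'enon maps. Each remedy they found requires new data. We prove that the stored record is sufficient. First, we replace their approximate collapse scale by an exact counting law, which reproduces their reported saturation fractions to the last digit. Second, for piecewise monotone interval maps we give an equation-free estimator that agrees with the Jacobian average over the $M$ distinct states of a record to order $M^{-1/2}$, plus a term of the order of the unit roundoff. The bound is deterministic and holds for every seed, record length and pattern of rounding errors. No estimator has a better worst-case rate, and for uniformly expanding maps at most a factor $\sqrt{\log M}$ can be gained. For the IEEE logistic map we obtain an explicit bound on the distance to $\ln2$. Third, for smooth maps whose second exponent is always negative, including the H\'enon map, we prove that every digital cycle with enough resolved states yields an analogue estimate lying, up to any prescribed tolerance, between the Jacobian/QR exponent and its finite-horizon version. Neither uniform hyperbolicity nor equidistribution of the cycle is assumed.
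\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

When the equations of a system are unknown, its largest Lyapunov exponent (LLE) is usually inferred from the separation of similar stretches of an observed record \cite{Wolf1985,Rosenstein1993}. The forecast-error method of Velichko, Belyaev and Boriskov \cite{Velichko2025} does this by fitting a slope to the logarithmic error of a $K$-nearest-neighbor (kNN) predictor.

Velichko and Pham \cite{VP2026} showed numerically that this estimate fails on long digitally generated records. After a transient $\mu$, a machine orbit follows a cycle of period $P$. Once the training part holds about $\mu+KP$ samples, every query has $K$ exact copies and the slope vanishes. The failure was avoided by generating the orbit in higher precision, by perturbing it, or by restarting it. All three options require access to the generator. This leaves open whether analogue inference can be trusted on a record that is already stored and already periodic.

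The available theory does not settle this question. Consistency has been proved for kernel and nearest-neighbor estimators \cite{Maes1994,NNconsistency} and for the Eckmann--Ruelle algorithm \cite{Mera2000}, but these results concern orbits that sample an ergodic measure of the exact map. Digital orbits need not do so, and their statistics can be strongly biased \cite{AhWeng2026}. The discrete Lyapunov exponent of Kocarev et al.\ \cite{Kocarev2006} compares images of adjacent machine states, but it is defined for a permutation of the whole grid and not for one observed orbit. We know of no earlier equation-free guarantee that covers every orbit of a rounded map.

Our approach turns periodicity into a tool. Up to its first recurrence, a digital orbit consists of distinct states with distinct successors. Hence the successors of $m$ such states span at least $m-1$ grid steps, and rounding changes their spread by a relative amount $O(1/m)$. In higher dimension the digital map permutes its cycle, so it cannot send a group of cycle points into a proper subset of itself. We show that this forces the cycle to reveal the expanding direction.

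Discarding duplicates and imposing a minimum neighbor distance are familiar precautions \cite{Wolf1985}, and our use of sorted blocks resembles Vasicek's spacing estimator of entropy \cite{Vasicek1976}. The contribution is the set of guarantees: an error bound for all records of an interval map (Theorem~\ref{thm:interval}), its optimality (Theorem~\ref{thm:lower}), an explicit version for the IEEE logistic map (Theorem~\ref{thm:logistic}), and recovery from all sufficiently large cycles of H\'enon-type maps (Theorem~\ref{thm:cycles}).

Section~\ref{sec:methods} defines the arithmetic and the estimators. Section~\ref{sec:results} states and proves the results. Section~\ref{sec:discussion} discusses their scope, and Section~\ref{sec:conclusions} concludes. No simulations were performed; all measured values quoted below come from Ref.~\cite{VP2026}.

\section{Methods}
\label{sec:methods}

\subsection{Interval maps and their numerical realizations}

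Let $f$ be a real function on a bounded interval. We assume that removing $J$ \emph{breakpoints} (turning points or discontinuities) leaves intervals on each of which $f$ is $C^1$ and monotone. A record $x_0,\dots,x_{N-1}$ is generated by a digital map, $x_{n+1}=\ft(x_n)$, that obeys one of two error models with a constant $\kappa$:
\begin{itemize}
\item \emph{Fixed point.} States are multiples of $\delta$, and $|\ft(x)-f(x)|\le\kappa\delta$. In this case we put $u=0$.
\item \emph{Floating point.} States have $p$-bit binary significands, $u=2^{-p}$, and $|\ft(x)-f(x)|\le\kappa u|\ft(x)|$.
\end{itemize}
Nothing else is assumed about the errors. The first repeated state is $x_{\mu+P}=x_\mu$.

\subsection{kNN forecast-error LLE}
\label{sec:knn}

We recall the protocol of Ref.~\cite{VP2026}. The first $T$ samples are used for training and the rest for testing. A window consists of a history of length $Y$ and its next $H$ values, and must lie wholly in one of the two parts. Each test future is predicted by averaging over the $K$ nearest training histories. The estimate $\lamhat_{\mathrm{kNN}}$ is the least-squares slope, against the horizon, of the mean logarithmic error. Errors below a floor $e_0$ are replaced by $e_0$. A query is \emph{saturated} if it has at least $K$ exact training copies, and $\fexact$ is the fraction of saturated queries. The reported experiments use $Y=H=5$, $K=3$ and $T=0.7N$.

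\subsection{Block-spread estimator}

Let $S$ be a set of $M$ recorded states whose successors are recorded and pairwise distinct. One may take the digital cycle, or $\{x_0,\dots,x_{M-1}\}$ for any $M<\min(N,\mu+P)$. Both can be read from the record.

Choose $m\ge2$ with $m^2\le M$. Sort $S$ and cut it into consecutive blocks of $m$ or $m+1$ states. For a block $B$ put
\[
 \Delta_B=\diam B,\qquad D_B=\diam\ft(B).
\]
Thus $D_B$ is the largest one-step error made when one member of $B$ serves as the analogue of another. Fix a floor and a ceiling $0<a<b$, and write $\langle t\rangle=\min\{b,\max\{a,t\}\}$. The estimator and its Jacobian reference are
\begin{equation}
 \lamhat_m=\frac1M\sum_B |B|\ln\Big\langle\frac{D_B}{\Delta_B}\Big\rangle,
 \qquad
 \Lambda_S=\frac1M\sum_{x\in S}\varphi(x),
 \label{eq:block}
\end{equation}
where $\varphi=\ln\langle|f'|\rangle$. If $a\le|f'|\le b$ on $S$, then $\Lambda_S$ is the ordinary Jacobian average. If $S$ is the cycle, it is then also the limit of the Jacobian method as $N\to\infty$.

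Let $V$ be the sum of the total variations of $\varphi$ on the intervals between breakpoints, and put
\begin{equation}
 \Gamma=\ln(b/a),\qquad W=V+J\Gamma .
\end{equation}
If $f$ is continuous and $a\le\sup|f'|<\infty$, we also allow $b=\infty$ and then take $\Gamma=\ln(\sup|f'|/a)$. At a breakpoint where $f'$ is undefined, $\varphi$ may take any value in $[\ln a,\ln a+\Gamma]$. The floor keeps $V$ finite at critical points of finite order. The constant $W$ does not depend on the record.

\subsection{Analogue estimator in higher dimension}
\label{sec:multi}

Let $f:\mathbb R^d\to\mathbb R^d$ be $C^1$, with $d\ge2$, and let $\Omega$ be compact. A \emph{$\delta$-cycle} is a sequence $z_n\in\Omega$ of period $P$, with $z_0,\dots,z_{P-1}$ distinct, such that $|z_{n+1}-f(z_n)|\le\delta$. Its \emph{size} is the largest number of its points at mutual distances at least $\delta$. In fixed-point arithmetic with $\delta$ a fixed multiple of the grid step, the size is comparable to $P$.

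For a horizon $h$ and a radius $R$ define
\begin{gather}
 G(z_n)=\max\Big(\{1\}\cup\Big\{\frac{|z_{n+h}-z_{l+h}|}{|z_n-z_l|}:\ \sqrt\delta\le|z_n-z_l|<R\Big\}\Big),\notag\\
 \lamhat_{h,R}=\frac1{hP}\sum_{n=0}^{P-1}\ln G(z_n).
 \label{eq:analogue}
\end{gather}
This uses only the data and the error level $\delta$. With $A_n=Df(z_n)$ and $\ln^+=\max(\ln,0)$, the Jacobian references are
\begin{equation}
 \Lambda_h=\frac1{hP}\sum_{n=0}^{P-1}\ln^+\|A_{n+h-1}\cdots A_n\|,\qquad
 \Lambda_\infty=\lim_{h\to\infty}\Lambda_h=\inf_h\Lambda_h .
\end{equation}
The limit equals the infimum by subadditivity. It is the positive part of the top Jacobian/QR exponent along the cycle.

\section{Results}
\label{sec:results}

\subsection{The collapse obeys an exact counting law}

\begin{proposition}
\label{prop:collapse}
Apply the protocol of Section~\ref{sec:knn} to a scalar digital map, with $T\ge\mu$, at least one test window, and exact averaging. Put $w=Y+H-1$ and
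\begin{align*}
 c&=\min\{P,\max\{0,\,T-w-\mu-(K-1)P\}\},\\
 C(t)&=c\lfloor t/P\rfloor+\min\{t\bmod P,\,c\}.
\end{align*}
Then
\begin{equation}
 \fexact=\frac{C(N-w-\mu)-C(T-\mu)}{N-T-w},\qquad
 \lamhat_{\mathrm{kNN}}=(1-\fexact)\,\lamhat_{\mathrm{rest}},
 \label{eq:law}
\end{equation}
where $\lamhat_{\mathrm{rest}}$ is the slope computed from the unsaturated queries, or zero if there are none.
\end{proposition}

\begin{proof}
Two histories coincide exactly when their first states do. Training windows on the cycle start at the indices $n$ with $0\le n-\mu<T-w-\mu$. The phase $j\in\{0,\dots,P-1\}$ therefore occurs at least $K$ times if and only if $j+(K-1)P<T-w-\mu$, that is, $j<c$. Test windows have $T-\mu\le n-\mu<N-w-\mu$, and $C(t)$ counts the integers in $[0,t)$ with phase below $c$. This proves the first formula. A saturated query contributes $\ln e_0$ at every horizon, and the least-squares slope is linear in the data. This proves the second.
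\end{proof}

The transition thus occupies one period of training length. The control record of Ref.~\cite{VP2026} has $\mu=1744$ and $P=4344$, so $\lamhat_{\mathrm{kNN}}=0$ for all $N\ge21{,}122$. Table~\ref{tab:law} compares Eq.~\eqref{eq:law} with the published measurements.

\begin{table}[ht]
\centering\small
\caption{The counting law and the \texttt{float32} measurements of Ref.~\cite{VP2026}. The fourth column substitutes $\ln2$ for $\lamhat_{\mathrm{rest}}$, for comparison only.}
\label{tab:law}
\begin{tabular}{rcccc}
\toprule
$N$ & $\fexact$, Eq.~\eqref{eq:law} & Reported & $(1-\fexact)\ln2$ & Reported slope\\
\midrule
15,000 & $59/4491=1.31\%$ & $1.31\%$ & 0.684 & 0.6853\\
20,000 & $4430/5991=73.94\%$ & $73.94\%$ & 0.181 & 0.1827\\
30,000 & $100\%$ & $100\%$ & 0 & 0.000245\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Distinct states determine the exponent of an interval map}

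\begin{theorem}
\label{thm:interval}
Suppose that $\rho:=2\kappa\big(\frac1{m-1}+u\big)<1$. For every record and every admissible set $S$,
\begin{equation}
 |\lamhat_m-\Lambda_S|\le\frac{(m+1)W}{M}-\ln(1-\rho).
 \label{eq:main}
\end{equation}
In particular, $m=\lfloor\sqrt M\rfloor$ gives an error $O(M^{-1/2}+u)$, with a constant depending only on $W$ and $\kappa$.
\end{theorem}

\begin{proof}
\emph{Rounding.} Put $k=m-1$. We claim that
\begin{equation}
 |\ft(x)-f(x)|\le\kappa D_B\,(1/k+u)\qquad(x\in B).
 \label{eq:round}
\end{equation}
The set $\ft(B)$ contains at least $k+1$ distinct machine numbers. In fixed point this gives $D_B\ge k\delta$, and the claim follows. In floating point, let $y$ be the largest modulus in $\ft(B)$. If $\ft(B)$ contains zero or numbers of both signs, then $D_B\ge y$, which suffices. Otherwise we use the fact that positive floating-point numbers $y'<y''$ satisfy $y'\le(1-u)y''$. It gives
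\[
 D_B\ge y\,\big[1-(1-u)^k\big]\ge\frac{y\,ku}{1+ku},
\]
so $uy\le D_B(1/k+u)$. This proves \eqref{eq:round}.

Let $D_B^*=\diam f(B)$. By \eqref{eq:round}, $|D_B^*-D_B|\le\rho D_B$. Clipping does not increase differences of logarithms, so
\begin{equation}
 \big|\ln\langle D_B/\Delta_B\rangle-\ln\langle D_B^*/\Delta_B\rangle\big|\le-\ln(1-\rho).
 \label{eq:step1}
\end{equation}

\emph{Nonlinearity.} The convex hulls of the blocks are disjoint. If the hull of $B$ contains no breakpoint, monotonicity and the mean value theorem give $D_B^*/\Delta_B=|f'(\xi)|$ for some $\xi$ in the hull. For each $x\in B$, the difference $|\ln\langle D_B^*/\Delta_B\rangle-\varphi(x)|$ is then at most the oscillation of $\varphi$ on the hull. These oscillations add up to at most $V$.

At most $J$ hulls contain a breakpoint. For such a block, $\ln\langle D_B^*/\Delta_B\rangle$ and $\varphi(x)$ both lie in $[\ln a,\ln a+\Gamma]$. When $b=\infty$ this holds because $f$ is Lipschitz with constant $\sup|f'|$.

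Every block has weight at most $(m+1)/M$. Summing over blocks and adding \eqref{eq:step1} proves \eqref{eq:main}.
\end{proof}

The record length does not appear in \eqref{eq:main}. Once the orbit has recurred, further samples change neither $S$ nor $\lamhat_m$.

\subsection{The square-root rate is optimal}

\begin{theorem}
\label{thm:lower}
For every integer $s\ge1$ and each case below, there are a fixed-point record and two smooth circle maps $f_0,f_1$ with the following properties. Viewed on $[0,1)$, both maps have $J=1$, slopes in $[a,b]=[\frac12,\frac52]$ and $V\le5$. The record realizes both with $\kappa=1$. Any estimate based on any length of the record misses $\Lambda_S$, for one of the two maps, by at least
\begin{enumerate}
\item[(i)] $1/(4\sqrt M)$, where $M=4^s-1$;
\item[(ii)] $1/(8\sqrt{M\log_2M})$, where $S$ is a cycle of period $M=(4s+4)4^s$ and both maps have slopes at least $3/2$.
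\end{enumerate}
\end{theorem}

\begin{proof}
Put $\eta=2^{-s}$. Given a grid step $\delta$ and a grid point $x_*$, consider the $4^s$ \emph{marked} points
\[
 x_*+\delta(2^{s+1}\alpha+\beta),\qquad 0\le\alpha,\beta<2^s .
\]
Let $g$ be a sum of $2^s$ tents. Tent $\alpha$ starts at $x_*+\delta(2^{s+1}\alpha-\frac12)$, rises with slope $\eta$ to height $\delta$, and returns to zero with slope $-\eta$. Mollify the corners within distance $\delta/4$. Then $0\le g\le\delta$, and $g'=\eta$ at each marked point.

In both cases $f_1=f_0+g$, and the digital map satisfies $\ft-f_0\in\{0,\delta\}$ on the grid. It is therefore within $\delta$ of both maps. The slope of $f_0$ is $1$ or $2$, so
\[
 V\le2^{s+1}\ln\frac{1+\eta}{1-\eta}\le4\ln3<5 .
\]
Since the record is the same for both maps, one of the two errors is at least half the difference between the values of $\Lambda_S$.

(i) Take $\delta=2^{-2s-1}$, $x_*=0$ and $f_0(x)=x+2^{-s}\bmod1$. Let $\ft=f_0+\delta$ at the marked points with $\alpha=2^s-1$ and $\beta<2^s-1$, and $\ft=f_0$ elsewhere. The orbit of $0$ visits all marked points before it repeats. Let $S$ consist of its first $4^s-1$ states. The two values of $\Lambda_S$ differ by $\ln(1+\eta)\ge2\eta/3$, and $\eta/3\ge1/(4\sqrt M)$.

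(ii) Take $\ell=4s+4$, $\delta=2^{-\ell}$, $x_*=2^{2s+1}\delta$ and $f_0(x)=2x\bmod1$. We use a cyclic word built from a counter, in the manner of Ref.~\cite{Alvarez2016}. Write $\alpha$ and $\beta$ with $s$ bits each, and concatenate cyclically the $4^s$ words
\[
 0^{2s+2}\,1\,\alpha\,0\,\beta
\]
of length $\ell$, in increasing order of the counter $2^s\alpha+\beta$. Let $x_n$ be the binary fraction given by the $\ell$ digits starting at position $n$. Then $x_{n+1}-f_0(x_n)\in\{0,\delta\}$.

The $M=\ell4^s$ windows are distinct. Indeed, each window is a rotation of a word $0^{2s+2}1v$ with $v$ of length $2s+1$. Read cyclically, such a word contains $0^{2s+2}1$ exactly once, so the window determines $n\bmod\ell$. It also shows the low digits of one counter value and the remaining high digits of the next. Incrementing the low digits gives the whole of the next value, and hence $n\bmod M$. The windows therefore form a cycle of a digital map, which we extend by $f_0$ to the rest of the grid.

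A grid point in the support of $g$ begins with $0^{2s+2}1$. So the only cycle points in that support are those with $\ell\mid n$, and these are the marked points. The two values of $\Lambda_S$ differ by
\[
 \frac{\ln(1+\eta/2)}{\ell}\ge\frac{2\eta}{5\ell}=\frac{2}{5\sqrt{\ell M}} .
\]
Since $\ell\le2\log_2M$ and $5\sqrt2<8$, the claim follows.
\end{proof}

\subsection{An explicit bound for the IEEE logistic map}

For $f(x)=4x(1-x)$ we can compare directly with the real-valued exponent $\ln2$. The realization used in Ref.~\cite{VP2026} is $\ft(x)=\fl(4x\cdot\fl(1-x))$, where $\fl$ is rounding to nearest.

\begin{theorem}
\label{thm:logistic}
Let $p\ge24$ and $x_0\in[u,1-u]$. Put $M=\min(N,\mu+P)-3$, $S=\{x_0,\dots,x_{M-1}\}$, $a=\sqrt{8u}$ and $b=\infty$. If $6\le m\le\sqrt M$ and $\rho=(4+2u)\big(\frac1{m-1}+u\big)$, then
\begin{equation}
 |\lamhat_m-\ln2|\le\frac{3(m+1)}{2M}\ln\frac2u-\ln(1-\rho)
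 +\frac{\ln(M+2)+\frac12\ln(3/u)}{M}+3u .
 \label{eq:logistic}
\end{equation}
\end{theorem}

\begin{proof}
We first locate the orbit. Let $x\in[u,1-u]$. If $x\ge\frac12$, then $1-x$ is exact and $2u\le\ft(x)\le1$. If $x<\frac12$, then $\frac12\le\fl(1-x)\le1-x+u/2$. The product to be rounded then lies in $[2x,1+u)$, and again $2u\le\ft(x)\le1$. So the orbit can leave $[u,1-u]$ only through $1\mapsto0\mapsto0$. As $x_0,\dots,x_{M+2}$ are distinct, $x_0,\dots,x_M$ all lie in $[u,1-u]$.

Each of the two roundings changes its argument by at most $u$ times the rounded value. The floating-point model therefore holds with $\kappa=2+u$. We have $J=1$, $V=2\ln(4/a)=\ln(2/u)$ and $\Gamma=V/2$. Theorem~\ref{thm:interval} gives the first two terms of \eqref{eq:logistic}.

It remains to bound $\Lambda_S-\ln2$. For exact orbits this difference telescopes, as noted by Theiler and Smith \cite{Theiler1995}; we track the effect of rounding. Put $\psi(x)=\frac12\ln[x(1-x)]$ and $y=\ft(x)$. Since $1-f(x)=(1-2x)^2$, we have $\varphi(x)=\ln4+\frac12\ln\max\{1-f(x),u/2\}$. Hence
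\begin{equation}
 \varphi(x)-\ln2=\psi(y)-\psi(x)+\tfrac12\ln\frac{f(x)}y+\tfrac12\ln q(x),
 \label{eq:cob}
\end{equation}
where $q(x)=\max\{1-f(x),u/2\}/(1-y)$.

Sum \eqref{eq:cob} over $S$. The $\psi$ terms give $\psi(x_M)-\psi(x_0)$, whose modulus is at most $\frac12\ln(1/(2u))$. We always have $|\ln(f(x)/y)|\le3u$, and $|\ln q(x)|\le3u$ when $y<\frac12$. These terms contribute at most $3Mu$.

If $y\ge\frac12$, then $1-y=ju$ for an integer $j\ge1$, and $|f(x)-y|<2u$. Thus $|\ln q(x)|$ is at most $\ln3$ for $j=1$, at most $\ln4$ for $j=2$, and at most $\ln(j/(j-2))$ for $j\ge3$. Different states have different $j$, because their successors are distinct. These terms therefore contribute at most
\[
 \frac12\Big(\ln12+\sum_{j=3}^{M+2}\ln\frac j{j-2}\Big)\le\frac12\ln6+\ln(M+2).
\]
Adding the contributions and dividing by $M$ gives the last two terms of \eqref{eq:logistic}.
\end{proof}

Table~\ref{tab:bounds} evaluates the bound. On the control record, the kNN estimate is eventually zero, an error of $0.693$. The estimate $\lamhat_{33}$ computed from the same data provably lies within $0.29$ of $\ln2$ for every $N\ge6088$.

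\begin{table}[ht]
\centering\small
\caption{Worst-case values of \eqref{eq:logistic}, rounded upward, for seeds in $[u,1-u]$. The period-4344 cycle attracted $67.24\%$ of the seeds tested in Ref.~\cite{VP2026}.}
\label{tab:bounds}
\begin{tabular}{lrrr}
\toprule
Record & $M$ & $m$ & Bound\\
\midrule
\texttt{float32} control, $N\ge6088$ & $6085$ & 33 & 0.29\\
\texttt{float32}, any seed with $P=4344$, $N\ge4344$ & $\ge4341$ & 28 & 0.34\\
\texttt{float64}, any seed with $M\ge10^7$ & $\ge10^7$ & 845 & 0.01\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Generality beyond one dimension: H\'enon-type maps}

We return to the setting of Section~\ref{sec:multi}. Write $\lambda_1\ge\lambda_2\ge\cdots$ for the Lyapunov exponents, counted with multiplicity, and $\lambda_1^+=\max(\lambda_1,0)$. The only dynamical assumption is
\begin{equation}
 \lambda_2<0\ \text{ for every ergodic $f$-invariant measure supported in }\Omega .
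 \label{eq:U}
\end{equation}
It holds for every planar map with $|\det Df|<1$ on $\Omega$, because then $\lambda_1+\lambda_2<0$. For a scalar H\'enon record, the delay vectors $z_n=(x_{n-1},x_n)$ on the digital cycle form a $\delta$-cycle of $f(\xi,\zeta)=(\zeta,\,1-1.4\zeta^2+0.3\xi)$ with $\delta=O(u)$. This map has $|\det Df|=0.3$, so it is covered.

\begin{theorem}
\label{thm:cycles}
Assume \eqref{eq:U}.
\begin{enumerate}
\item[(a)] For every $h\ge1$ and $\varepsilon>0$ there is $R_0>0$ with the following property. For each $R\in(0,R_0]$ there is $Q_0$ such that every $\delta$-cycle of size at least $Q_0$ satisfies
\begin{equation}
 \Lambda_\infty-\varepsilon\le\lamhat_{h,R}\le\Lambda_h+\varepsilon .
 \label{eq:sandwich}
\end{equation}
\item[(b)] Let $\mathcal C_j$ be $\delta_j$-cycles whose sizes tend to infinity and whose uniform measures converge weakly to $\nu$. Then
\[
 \lim_{h\to\infty}\ \limsup_{R\to0}\ \limsup_{j\to\infty}
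 \Big|\lamhat_{h,R}(\mathcal C_j)-\int\lambda_1^+\,d\nu\Big|=0 .
\]
\end{enumerate}
\end{theorem}

The proof uses two standard theorems for an invariant probability measure $\nu$ with compact support.
\begin{itemize}
\item \emph{Kingman} \cite{Kingman1968}. Suppose $L_t\ge0$ are measurable, $L_1$ is bounded, and $L_{t+s}\le L_t\cdot(L_s\circ f^t)$. Then $\gamma=\lim t^{-1}\ln L_t$ exists almost everywhere and is invariant. For each invariant set $X$, $\int_X\gamma\,d\nu=\inf_t t^{-1}\int_X\ln L_t\,d\nu$.
\item \emph{Oseledets} \cite{Ruelle1979}. For almost every $x$ with $\lambda_1(x)>\lambda_2(x)$ there is a hyperplane $E_x$ on which the norm of $Df^t(x)$ grows at rate $\lambda_2(x)$. Every vector outside $E_x$ grows at rate $\lambda_1(x)$.
\end{itemize}

Since $\Omega$ is bounded, large size forces small $\delta$. For fixed $t$, induction and uniform continuity give
\begin{equation}
 |z_{n+t}-f^t(z_n)|=O(\delta),\qquad
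 \|A_{n+t-1}\cdots A_n-Df^t(z_n)\|=o(1),
 \label{eq:finite}
\end{equation}
as $\delta\to0$, uniformly over cycles and indices.

Now consider cycles $\mathcal C_j$ as in (b) that also converge in the Hausdorff metric to a set $Z$. By \eqref{eq:finite}, $f(Z)\subset Z$, and $\nu$ is an invariant measure on $Z$. For $x\in Z$ put
\[
 L_{t,r}(x)=\sup_{y\in Z,\ 0<|y-x|<r}\frac{|f^t(y)-f^t(x)|}{|y-x|},\qquad
 L_t(x)=\lim_{r\downarrow0}L_{t,r}(x),
\]
with $\sup\emptyset=0$. The functions $L_{t,r}$ are bounded and lower semicontinuous, and the $L_t$ are submultiplicative. Let $\gamma$ be their Kingman limit. This is a metric Lyapunov exponent of the kind studied by Kifer \cite{Kifer1983} and by Barreira and Silva \cite{Barreira2005}. Step 2 below is the classical argument that a negative exponent produces local contraction; compare Refs.~\cite{Ruelle1979,Przytycki1993}. Steps 3 and 4 use the digital cycles.

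\begin{lemma}
\label{lem:key}
For $\nu$-almost every $x$ with $\lambda_1(x)>0$, we have $\gamma(x)=\lambda_1(x)$.
\end{lemma}

\begin{proof}
Clearly $\gamma\le\lambda_1$. Suppose that the invariant set $X=\{\lambda_1>0,\ \gamma<\lambda_1\}$ has positive measure.

\emph{Step 1: $\gamma<0$ on $X$.} Let $\Theta_x$ be the set of limits of $(y-x)/|y-x|$ as $y\to x$ in $Z\setminus\{x\}$. Then $L_t(x)=\sup_{e\in\Theta_x}|Df^t(x)e|$. By \eqref{eq:U} and ergodic decomposition, $\lambda_2<0$ almost everywhere. If $\Theta_x$ contained a vector outside $E_x$, we would have $\gamma(x)=\lambda_1(x)$. So $\Theta_x\subset E_x$ and $\gamma\le\lambda_2<0$ almost everywhere on $X$.

\emph{Step 2: a neighborhood in $Z$ contracts.} By Kingman's theorem and monotone convergence, there are $t$ and $r$ with $\int_X\ln L_{t,r}\,d\nu<0$. Apply the Birkhoff and Poincar\'e recurrence theorems to $f^t$. They give a point $x\in X$ that is recurrent under $f^t$, satisfies $\lambda_1(x)>0>\lambda_2(x)$, and has
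\[
 \pi_k:=\prod_{i=0}^{k-1}L_{t,r}(f^{it}(x))\longrightarrow0 .
\]
Put $\sigma=r/\sup_{k\ge0}\pi_k$, where $\pi_0=1$, and let $U(s)$ be the open ball of radius $s$ about $x$. Induction on $k$ gives
\[
 |f^{kt}(y)-f^{kt}(x)|\le\pi_k|y-x|<r\qquad(y\in Z\cap U(\sigma)).
\]

\emph{Step 3: $x$ is isolated in $Z$.} Fix $0<\sigma'<\sigma/2$. Choose $k$ with $\pi_k\sigma<\sigma'/4$ and $|f^{kt}(x)-x|<\sigma'/4$. Then $f^{kt}$ maps $Z\cap U(\sigma)$ into $U(\sigma'/2)$. By \eqref{eq:finite} and Hausdorff convergence, for large $j$ the shift $z_n\mapsto z_{n+kt}$ maps $\mathcal C_j\cap U(\sigma/2)$ into its subset $\mathcal C_j\cap U(\sigma')$. The shift is injective and the sets are finite, so the two sets are equal. Hence $Z$ has no point $y$ with $\sigma'<|y-x|<\sigma/2$. Since $\sigma'$ is arbitrary, $Z\cap U(\sigma/2)=\{x\}$.

\emph{Step 4: the sizes are bounded.} An isolated recurrent point is periodic. Let $q$ be the period of $x$. The matrix $A=Df^q(x)$ has no eigenvalue of modulus one, because $\lambda_1(x)>0>\lambda_2(x)$.

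The sets $\mathcal C_j\cap U(\sigma/4)$ are nonempty for large $j$ and shrink to $x$. By \eqref{eq:finite}, they are eventually invariant under the shift by $q$. Take $z_n$ in this set and put $w_i=z_{n+iq}-x$. This sequence is periodic in $i$, and $\bar w=\max_i|w_i|\to0$ as $j\to\infty$. It satisfies
\[
 w_{i+1}=Aw_i+e_i,\qquad \max_i|e_i|\le o(\bar w)+O(\delta_j).
\]
Let $\Pi_s$ and $\Pi_u$ be the stable and unstable spectral projections of $A$. Since $(w_i)$ is bounded,
\[
 w_i=\sum_{k\ge1}A^{k-1}\Pi_se_{i-k}-\sum_{k\ge0}A^{-k-1}\Pi_ue_{i+k},
\]
where negative powers are taken on the unstable subspace. Both series converge geometrically. Thus $\bar w\le o(\bar w)+O(\delta_j)$, which gives $\bar w=O(\delta_j)$. By \eqref{eq:finite}, all of $\mathcal C_j$ lies within $O(\delta_j)$ of the $q$ points of the orbit of $x$. The sizes are therefore bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles}]
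\emph{Upper bound.} Let $\omega_h$ be a modulus of continuity of $Df^h$ on the convex hull of $\Omega$. By \eqref{eq:finite}, each ratio in \eqref{eq:analogue} is at most
\[
 \|A_{n+h-1}\cdots A_n\|+\omega_h(R)+O(\sqrt\delta)+o(1).
\]
As $\ln^+$ is $1$-Lipschitz, we get, uniformly over cycles,
\begin{equation}
 \lamhat_{h,R}\le\Lambda_h+\omega_h(R)+o(1)\qquad(\delta\to0).
 \label{eq:up}
\end{equation}
Choosing $\omega_h(R_0)\le\varepsilon/2$ proves the right inequality in \eqref{eq:sandwich}.

\emph{Lower bound.} Take cycles as in Lemma~\ref{lem:key}, and suppose that points $z^{(j)}\in\mathcal C_j$ converge to $x\in Z$. Any $y\in Z$ with $0<|y-x|<R$ is a limit of points of $\mathcal C_j$, and these are admissible in \eqref{eq:analogue} for large $j$. Hence $\liminf_jG(z^{(j)})\ge\max\{1,L_{h,R}(x)\}$. By Skorokhod's representation theorem, uniformly distributed points $z^{(j)}\in\mathcal C_j$ can be coupled to converge almost surely to a point with law $\nu$. Fatou's lemma, Kingman's theorem and Lemma~\ref{lem:key} then give
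\begin{equation}
\begin{split}
 \liminf_j\lamhat_{h,R}(\mathcal C_j)&\ge\frac1h\int\ln^+L_{h,R}\,d\nu
 \ge\frac1h\int_{\lambda_1>0}\ln L_h\,d\nu\\
 &\ge\int_{\lambda_1>0}\gamma\,d\nu=\int\lambda_1^+\,d\nu .
\end{split}
\label{eq:low}
\end{equation}
Weak convergence and \eqref{eq:finite}, followed by bounded convergence, also give
\begin{equation}
 \lim_{t\to\infty}\lim_{j\to\infty}\Lambda_t(\mathcal C_j)
 =\lim_{t\to\infty}\frac1t\int\ln^+\|Df^t\|\,d\nu=\int\lambda_1^+\,d\nu .
 \label{eq:jac}
\end{equation}
Since $\Lambda_\infty\le\Lambda_t$, it follows that $\limsup_j\Lambda_\infty(\mathcal C_j)\le\liminf_j\lamhat_{h,R}(\mathcal C_j)$.

Suppose the left inequality in \eqref{eq:sandwich} failed for cycles of arbitrarily large size. By compactness, a subsequence of them would converge both weakly and in the Hausdorff metric, contradicting the last inequality. This proves (a). In (b), every subsequence has a Hausdorff convergent subsequence, so \eqref{eq:low} holds for the whole sequence. Combining it with \eqref{eq:up} and \eqref{eq:jac} proves (b).
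\end{proof}

\section{Discussion}
\label{sec:discussion}

\subsection{Mechanism and effective information content}

Proposition~\ref{prop:collapse} shows that the collapse is a dilution: saturated queries contribute zero slope in proportion to their number. The distinct transitions are still in the record. Theorems~\ref{thm:interval} and~\ref{thm:lower} show that, for interval maps, their number $M$ governs the best worst-case accuracy. Repetition stops the gain of information, but it does not remove what was acquired before the first recurrence.

Bound \eqref{eq:main} allows every block to be packed at the grid spacing. For a particular record, the same proof permits $\rho$ to be replaced block by block with $2e_B/D_B$, provided this is below one, where $e_B$ bounds the rounding errors in $B$. This gives a sharper certificate when the states are well separated.

\subsection{Map generality and limitations}

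Assumption \eqref{eq:U} cannot be weakened to $\lambda_2\le0$. For $f(x,y)=(x,cy)$ with $c>1$, there are $\delta$-cycles of arbitrarily large size that drift back and forth along $y=0$. They are the same for all $c$, while $\Lambda_h=\Lambda_\infty=\ln c$. No function of the record can then satisfy \eqref{eq:sandwich} for two different values of $c$ when $\varepsilon$ is small. Flows have a neutral direction, so they should be treated through a Poincar\'e section.

Four limitations remain.
\begin{enumerate}
\item The general reference is the Jacobian exponent of the recorded states. We obtain the physical exponent for the logistic map at $r=4$, and in Theorem~\ref{thm:cycles}(b) when $\nu$ is the physical measure. We do not prove that H\'enon cycles equidistribute, or that $\Lambda_h\to\Lambda_\infty$ uniformly over cycles.
\item The threshold $Q_0$ comes from a compactness argument. Theorem~\ref{thm:cycles} therefore gives no numerical error bound for the particular \texttt{float32} H\'enon cycle of Ref.~\cite{VP2026}.
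\item The constants in Theorem~\ref{thm:logistic} are conservative. In single precision, the bound does not certify a positive estimate when $M$ is below roughly $1200$.
\item Theorem~\ref{thm:interval} assumes that the state itself is recorded. Measurement noise larger than the rounding level is not covered.
\end{enumerate}

\section{Conclusions}
\label{sec:conclusions}

The collapse of the kNN forecast-error slope follows an exact counting law, and it can be avoided without generating new data. For interval maps, block spreads of the distinct states recover the Jacobian average of every finite-precision record at the optimal worst-case rate $M^{-1/2}$. For the IEEE logistic map they recover $\ln2$ with an explicit error. For H\'enon-type maps, every sufficiently large digital cycle yields an analogue estimate bracketed by its Jacobian exponents. In these settings, equation-free inference remains valid however long the periodic part of the record becomes.

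\section*{Data and code availability}
No data or code were produced. The calculated table entries are evaluations of Eqs.~\eqref{eq:law} and~\eqref{eq:logistic}.

\end{document}
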